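\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lens}{\mathcal{L}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{Rational cobordisms of lens spaces without lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K18, 57K30, 57K40}
\keywords{Lens spaces, rational homology cobordism, correction terms}

\begin{abstract}
We give a short proof of a theorem of Aceto, Celoria and Park: each rational homology cobordism class spanned by lens spaces contains exactly one connected sum of lens spaces whose first homology embeds in that of every member of the class. The original proof rests on Lisca's classification and on his analysis of lattice embeddings. We use neither. If the homology fails to embed, then the correction terms have a nontrivial period. We show that such a period either forces two summands to cancel, or yields an explicit cobordism from one summand to a smaller lens space.
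\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two oriented $\Q$-homology $3$-spheres $Y$ and $Y'$ are \emph{$\Q$-homology cobordant} when $Y\#-Y'$ bounds a smooth $4$-manifold with the rational homology of a ball. Under connected sum the cobordism classes form an abelian group $\Theta^3_\Q$, in which the lens spaces span a subgroup $\lens$.

The order of $H_1$ is far from constant on a class. Aceto, Celoria and Park found that on each class of $\lens$ the first homology nevertheless has a smallest value, in a strong sense. The purpose of this paper is to prove their theorem from a few standard facts.

\begin{theorem}[{\cite[Theorem~1.1]{ACP}}]\label{thm:main}
Every class in $\lens$ is represented by a connected sum of lens spaces $L$ such that
$$H_1(L;\Z)\hookrightarrow H_1(Y;\Z)$$
for every $Y$ in the class. Any two connected sums of lens spaces in the class with this property are orientation preserving diffeomorphic.
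\end{theorem}

Here is the plan of the proof. We take for $L$ a connected sum of lens spaces with $|H_1|$ as small as possible in its class. If $H_1(L)$ does not embed in $H_1(Y)$, duality shows that the correction terms of $L$, restricted to a suitable coset, are invariant under a nonzero subgroup $M$ of $H^2(L)$. There are two cases. If $M$ meets no summand, a comparison of Fourier coefficients finds two summands that cancel. If $M$ meets the summand $L(p,q)$, the periodicity implies that a certain curve on a genus two Heegaard surface of $L(p,q)$ spells a power of a primitive word. Surgery on this curve splits off $S^1\times S^2$, and gives a cobordism to a smaller lens space. Both cases contradict the choice of $L$. The same dichotomy gives uniqueness.

The proof in \cite{ACP} applies Donaldson's theorem to a closed manifold made from two plumbings and two copies of the cobordism. It uses Lisca's classification of the sums of lens spaces that bound $\Q$-homology balls \cite{Lisca1,Lisca2}, as well as several of the lemmas on lattice embeddings behind that classification. We use no result from these three papers, and we never list the lens spaces that can be simplified. From Floer theory we need the cobordism invariance of the correction terms and one formula for lens spaces (Propositions~\ref{prop:d} and~\ref{prop:formula}). From $3$-manifold topology we need the loop theorem and the additivity of Heegaard genus.

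Several of the ideas have earlier sources. The Fourier argument adapts the one Miller Eismeier \cite{ME} used for \emph{integral} homology cobordisms between sums of lens spaces. That the correction terms determine a lens space is known \cite{Nemethi,GreeneMutation,DW}, and we include a proof of a few lines. Our surgery curves are $1$-bridge braids of the kind studied by Berge and Gabai \cite{Berge,Gabai}, and reading such curves as words in a genus two handlebody is Berge's method \cite{Berge2}. Rasmussen noticed that these braids account for all the lens spaces on Lisca's list (see \cite[Section~1.5]{GreeneRealization} and \cite{BBL}). Greene, Liang and Luecke \cite{GLL} have recently classified the simple knots with planar rational Seifert surfaces, starting from that list. The function $h$ in Lemma~\ref{lem:rotation} was suggested by the work of Ni and Wu \cite{NW}, which relates differences of correction terms to the rational genus of simple knots. Finally, for $m$ odd, Greene \cite{GreeneNote} showed by way of lattices and Lisca's theorem that the correction terms decide whether $L(m^2,q)$ bounds a $\Q$-homology ball. The step which, to our knowledge, is new is the direct passage from periodic correction terms to a cobordism (Lemma~\ref{lem:rotation} and Proposition~\ref{prop:shrink}).

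\subsection*{Organization of the paper}
In Section~\ref{sec:minimal} we reduce Theorem~\ref{thm:main} to a statement about arbitrary connected sums of lens spaces, Theorem~\ref{thm:three}. Section~\ref{sec:d} contains two computations with correction terms. The cobordisms are built in Section~\ref{sec:cobordism}, and Theorem~\ref{thm:three} is proved in Section~\ref{sec:proof}.

\subsection*{Notation and conventions}
Manifolds are smooth, compact and oriented, and $\cong$ between manifolds means orientation preserving diffeomorphism. Coefficients are integral unless indicated. For coprime $p>q>0$, the lens space $L(p,q)$ is $-p/q$ surgery on the unknot, and we call $p$ its \emph{order}. Recall that $L(p,q')\cong-L(p,q)$ if $q'\equiv-q^{\pm1}\pmod p$. We regard $S^3$ as the empty connected sum. When $p$ is understood, $[i]\in\{0,\dots,p-1\}$ is the residue of $i$ modulo $p$.

\section{Minimal representatives}\label{sec:minimal}

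The reverse of a lens space is a lens space, so each class in $\lens$ contains a connected sum of lens spaces.

\begin{definition}
A connected sum of lens spaces is \emph{minimal} if no connected sum of lens spaces in its class has first homology of smaller order.
\end{definition}

If $L$ is minimal, then so are $-L$ and every connected sum of some of the summands of $L$. The following theorem is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:three}
Let $L=L_1\#\cdots\#L_\ell$ be a connected sum of lens spaces, and let $Y$ be $\Q$-homology cobordant to $L$. Then at least one of the following holds.
\begin{enumerate}
\item $H_1(L)$ embeds in $H_1(Y)$.
\item Some $L_j$ is $\Q$-homology cobordant to $S^3$ or to a lens space of smaller order.
\item $L_j\cong-L_{j'}$ for some $j\neq j'$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:three}]
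Choose a minimal $L$ in the given class. Each of (2) and (3) would contradict minimality, so (1) holds for every $Y$ in the class.

A connected sum of lens spaces with this embedding property is necessarily minimal. So it remains to show that two cobordant minimal sums $L$ and $L'$ satisfy $L\cong L'$. We use induction on the total number of summands. If there are none, both are $S^3$. Otherwise apply Theorem~\ref{thm:three} to $L\#-L'$, with $Y=S^3$. Then (1) fails, and (2) fails by minimality, so two summands of $L\#-L'$ cancel. By minimality again, one of them belongs to $L$ and the other to $-L'$. Thus $L$ and $L'$ have a common summand. Deleting it from both leaves two cobordant minimal sums, to which the inductive hypothesis applies.
\end{proof}

By \cite[Proposition~2.4]{ACP}, the minimal sums are the ones called \emph{reduced} in that paper. We will not need this description.

\section{Correction terms}\label{sec:d}

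Ozsv\'ath and Szab\'o assign a rational number $d(Y,\s)$ to each spin$^c$ structure $\s$ on a $\Q$-homology sphere $Y$. We use the following two facts.

\begin{proposition}[{\cite[Theorem~1.2]{OS}}]\label{prop:d}
The invariant $d$ is additive under connected sum and changes sign with the orientation. It vanishes if $Y$ bounds a $\Q$-homology ball over which $\s$ extends.\qed
\end{proposition}

\begin{proposition}[{\cite[Proposition~4.8]{OS}, \cite[Corollary~5.2]{LL}; see also \cite{DW}}]\label{prop:formula}
The spin$^c$ structures on $L(p,q)$ can be labelled by $\Z_p$, affinely with respect to an isomorphism $H^2(L(p,q))\cong\Z_p$, so that $d(i)=d(L(p,q),i)$ satisfies
\begin{equation}\label{eq:d}
d(i+q)-d(i)=\frac{p-1-2[i]}{p}.
\end{equation}
\end{proposition}

For a $p$-th root of unity $\zeta$, put $\widehat d(\zeta)=\sum_{i\in\Z_p}d(i)\zeta^i$.

\begin{lemma}\label{lem:fourier}
Let $d$ and $d'$ be the correction terms of $L(p,q)$ and $L(p,q')$.
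\begin{enumerate}
\item $\widehat d(\zeta)\neq0$ for every $p$-th root of unity $\zeta\neq1$.
\item If $d(i)+d'(ai+b)$ is independent of $i$, for some $a,b\in\Z_p$ with $a$ a unit, then $L(p,q')\cong-L(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:d}, the quantity $d(i+q)-d(i)-d(i+q-1)+d(i-1)$ equals $2-2/p$ for $i=0$ and $-2/p$ for all other $i\in\Z_p$. Multiplying by $\zeta^i$ and summing gives
\begin{equation}\label{eq:hat}
(1-\zeta)(\zeta^{-q}-1)\,\widehat d(\zeta)=2\qquad(\zeta\neq1),
\end{equation}
which proves (1).

The hypothesis of (2) gives $\widehat{d'}(\zeta)=-\zeta^b\,\widehat d(\zeta^a)$ for $\zeta\neq1$. Setting $c=b-q'$, we deduce from \eqref{eq:hat} that
$$(1-\zeta^a)(1-\zeta^{-aq})=\zeta^c(1-\zeta)(1-\zeta^{q'}).$$
This also holds for $\zeta=1$, so it is an identity in the group ring of $\Z_p$. Each side has two positive and two negative terms. These do not cancel, because $a$, $aq$, $1$ and $q'$ are nonzero in $\Z_p$. Comparing positive terms gives $c=0$ or $c=-1-q'$. Comparing negative terms then gives $\{a,-aq\}=\{1,q'\}$ or $\{a,-aq\}=\{-q',-1\}$. In each case $q'\equiv-q^{\pm1}\pmod p$.
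\end{proof}

The next lemma is the heart of the argument. It says that if $d$ has a period, then the order of the residues $[q],[2q],\dots,[kq]$ relative to the last one is governed by a rotation of the circle.

\begin{lemma}\label{lem:rotation}
Let $p=m^2n$ with $m\geq2$, and put $k=mn$ and $\theta=[kq]/p$. Suppose that for some $i_0$ the correction terms of $L(p,q)$ satisfy
\begin{equation}\label{eq:period}
d(i+k)=d(i)\quad\text{for all }i\equiv i_0\pmod m.
\end{equation}
Then there is $\rho\in\R$ such that, for $0<t<k$,
$$[tq]<[kq]\iff\lfloor\rho+t\theta\rfloor>\lfloor\rho+(t-1)\theta\rfloor.$$
\end{lemma}

\begin{proof}
Define $h\colon\Z_p\to\Q$ by
$$h(i)=\frac{d(i+kq)-d(i)}{2}=\sum_{t=0}^{k-1}\frac{p-1-2[i+tq]}{2p},$$
where the second equality comes from \eqref{eq:d}. Since $m$ divides $k$, we can iterate \eqref{eq:period}, and so $h(i)=0$ for $i\equiv i_0\pmod m$. Call $i$ a \emph{jump} if $i\equiv-tq\pmod p$ for some $0\leq t<k$. The sum above shows that
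$$h(i)-h(i-1)=\begin{cases}1-1/m&\text{if $i$ is a jump,}\\-1/m&\text{otherwise.}\end{cases}$$
If $i_1\equiv i_0\pmod m$, then $h(i_1)=h(i_1+m)=0$. Hence exactly one of $i_1+1,\dots,i_1+m$ is a jump, say $i_1+j$, and $h(i_1+j)=1-j/m$. Every jump arises in this way, so
$$h_t:=h(-tq)\in[0,1)\qquad\text{for }0\leq t<k.$$
On the other hand, the same sum telescopes to give, for $0<t<k$,
$$h_t-h_{t-1}=\frac{[kq-tq]-[-tq]}{p}=\begin{cases}\theta-1&\text{if }[tq]<[kq],\\\theta&\text{otherwise.}\end{cases}$$
Put $\rho=h_0$. The last two displays show that $h_t$ is the fractional part of $\rho+t\theta$ for $0\leq t<k$, and that the integer part increases at step $t$ exactly when $[tq]<[kq]$.
\end{proof}

\section{Cobordisms to smaller lens spaces}\label{sec:cobordism}

An element of a free group is \emph{primitive} if it belongs to a basis. The words that code a rational rotation are the cyclic conjugates of Christoffel words, and it is classical that they are primitive (see \cite{OZ}). We recall why.

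\begin{lemma}\label{lem:primitive}
Let $\theta=r/m\in(0,1)$ be in lowest terms and let $\rho\in\R$. In the free group on $A$ and $B$, put $z_t=A$ if $\lfloor\rho+t\theta\rfloor>\lfloor\rho+(t-1)\theta\rfloor$, and $z_t=B$ otherwise. Then $z_{t+m}=z_t$, the word $u=z_1\cdots z_m$ contains the letter $A$ exactly $r$ times, and $u$ is primitive.
\end{lemma}

\begin{proof}
The first two claims hold because $m\theta=r$. A slight increase of $\rho$ changes no $z_t$, so we may take $\rho$ irrational. The segment $s\mapsto(s,\rho+s\theta)$, $0\leq s\leq m$, then projects to a nonseparating simple closed curve in the punctured torus $(\R^2\setminus\Z^2)/\Z^2$. A diffeomorphism carries such a curve to a coordinate circle, so it represents a primitive element of the fundamental group. This group is free on generators $B$ and $C$, which record crossings with the vertical and horizontal grid lines respectively. For $t-1<s\leq t$ the curve reads $CB$ if $z_t=A$, and $B$ otherwise. So it represents $u$ in the basis $A=CB$, $B$.
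\end{proof}

\begin{proposition}\label{prop:shrink}
Let $p=m^2n$ with $m\geq2$, and suppose that the correction terms of $L(p,q)$ satisfy \eqref{eq:period} with $k=mn$. Then $L(p,q)$ is $\Q$-homology cobordant to a lens space of order $n$ if $n>1$, and to $S^3$ if $n=1$.
\end{proposition}

\begin{proof}
Let $r\in\{1,\dots,m-1\}$ be the residue of $q$ modulo $m$. Then $[kq]=kr$, so $\theta=[kq]/p=r/m$, in lowest terms. Take $\rho$ from Lemma~\ref{lem:rotation}, and define $z_t$ and $u$ as in Lemma~\ref{lem:primitive}.

\smallskip
\emph{The knot.} Write $L(p,q)=V\cup V'$ as a union of two solid tori. Here $V=D^2\times\R/\Z$ with $\partial D^2=\R/p\Z$, and the curves $t\mapsto(c+qt,t)$, $0\leq t\leq p$, are meridians of $V'$. Let $\beta$ be the meridian with $c=1/2$, and let
$$\alpha(t)=(qt,t),\qquad0\leq t\leq k.$$
This is an embedded arc in $\partial V$, disjoint from $\beta$. Its endpoints are the points $0$ and $[kq]$ on the boundary of the disk $D=D^2\times\{0\}$. Join them by a chord of $D$, and let $\nu\subset V$ be a thin tubular neighborhood of the chord. Then
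$$U=\overline{V\setminus\nu}\qquad\text{and}\qquad U'=V'\cup\nu$$
are genus two handlebodies. The intersection $D\cap U$ consists of two disks, $D_A$ along the interval $(0,[kq])$ of $\partial D$, and $D_B$ along $([kq],p)$. They cut $U$ into a ball. Hence $\pi_1(U)$ is free on generators $A$ and $B$, which record upward crossings of $D_A$ and $D_B$, that is, crossings in the direction of increasing $t$.

At an integer time $0<t<k$, the arc $\alpha$ crosses $D_A$ if $[tq]<[kq]$, and $D_B$ otherwise. By Lemma~\ref{lem:rotation} it therefore spells $z_1\cdots z_{k-1}$. It ends at one foot of the tube $\nu\cap U$, just below $D$, and starts at the other foot, just above $D$. So we can close it up by an arc that runs once along the tube and crosses $D$ once, upward, in whichever of $D_A$ and $D_B$ we choose. Choose the disk that gives the letter $z_k$. We obtain a simple closed curve $K\subset\partial U$, disjoint from $\beta$, which represents
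$$z_1\cdots z_k=u^n\in\pi_1(U).$$
The curve $\beta$ crosses $D_A$ exactly $kr$ times and $D_B$ exactly $k(m-r)$ times, always upward. Thus $[\beta]=k[u]$ in $H_1(U)$.

\smallskip
\emph{The surgery.} Let $S$ be the result of surgery on $K$ with the framing given by $\partial U$. Then $S=U[K]\cup U'[K]$, where the brackets denote the attachment of a $3$-dimensional $2$-handle along $K$. In $U'[K]$ this handle cancels the $1$-handle $\nu$, so $U'[K]$ is a solid torus with meridian $\beta$. Consequently $S$ is obtained from $U$ by attaching $2$-handles along $K$ and $\beta$, and then a $3$-handle. It follows that $S$ has Heegaard genus at most two. Since $[K]$ and $[\beta]$ are both multiples of $[u]$, it also follows that $b_1(S)=1$.

The manifold $U[K]$ has torus boundary. As $u$ is primitive, $\pi_1(U[K])\cong\Z*\Z_n$, and this group has no subgroup isomorphic to $\Z^2$. By the loop theorem the boundary is compressible. Hence
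$$U[K]\cong(S^1\times D^2)\#L'$$
for some closed manifold $L'$, and $H_1(L')\cong\Z_n$. Therefore $S\cong E\#L'$, where $E$ is a union of two solid tori. Since $b_1(S)=1$, we have $E\cong S^1\times S^2$. Heegaard genus is additive under connected sum \cite{Haken}, so $L'$ has genus at most one. Thus $L'$ is a lens space of order $n$, or $S^3$ if $n=1$.

\smallskip
\emph{The cobordism.} Attach to $L(p,q)\times[0,1]$ a $2$-handle along the framed knot $K$, and then a $3$-handle along a nonseparating sphere of the summand $E$. This gives a cobordism $W$ from $L(p,q)$ to $L'$, with $b_1(W)=0$. Turned upside down, $W$ is built on $L'$ from one $1$-handle and one $2$-handle. Since $b_1(W)=0$, the $2$-handle runs over the $1$-handle a nonzero number of times algebraically. Hence $H_*(W,L';\Q)=0$, and $W$ is a $\Q$-homology cobordism.
\end{proof}

\begin{example}
For $L(25,7)$ we have $m=k=5$ and $\theta=2/5$. The residues $[7t]$ for $t=1,\dots,5$ are $7,14,21,3,10$, so $\alpha$ spells $ABBA$. The numbers $h_0,\dots,h_4$ are $\frac35,0,\frac25,\frac45,\frac15$, and $K$ spells the primitive word $ABBAB$. Thus $L(25,7)$ bounds a $\Q$-homology ball.
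\end{example}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:proof}

Put $H=H^2(L)$ and $H_j=H^2(L_j)$. The linking form $\lk$ on $H$ is nonsingular, and $H=\bigoplus_jH_j$ is an orthogonal decomposition. We first record the standard consequences of the existence of a cobordism.

\begin{lemma}\label{lem:duality}
Suppose that $H_1(L)$ does not embed in $H_1(Y)$. Then there are subgroups $0\neq M\subset N\subset H$ with $M=N^\perp$, and a spin$^c$ structure $\s$ on $L$, such that the function $f(y)=d(L,\s+y)$ satisfies
\begin{equation}\label{eq:invariant}
f(y+x)=f(y)\quad\text{for all }y\in N\text{ and }x\in M.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be a $\Q$-homology ball bounded by $L\#-Y$, and let $I\subset H\oplus H^2(Y)$ be the image of the restriction map on $H^2(X)$. By exactness, $I$ is the kernel of
$$H^2(\partial X)\longrightarrow H^3(X,\partial X)\cong\operatorname{Hom}(H^2(X),\Q/\Z).$$
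Up to sign, this map is given by linking with the restricted classes, so $I=I^\perp$ (compare \cite{CG}). Let $N$ be the projection of $I$ to $H$, and let $M=\{x\in H\mid(x,0)\in I\}$. Then $M\subset N$, and $I=I^\perp$ gives $M=N^\perp$.

Suppose $M=0$. Then $N=H$, so $I$ surjects onto $H$ and injects into $H^2(Y)$. A quotient of a finite abelian group is isomorphic to a subgroup of it. So $H\cong H_1(L)$ embeds in $H^2(Y)\cong H_1(Y)$, contrary to our assumption. Hence $M\neq0$.

Fix a spin$^c$ structure on $X$, and let $\s$ and $\mathfrak t$ be the structures it induces on $L$ and $Y$. By Proposition~\ref{prop:d}, we have $d(L,\s+y)=d(Y,\mathfrak t+y')$ for all $(y,y')\in I$. Adding $(x,0)\in I$ leaves the right side unchanged, which proves \eqref{eq:invariant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Assume that (1) fails, and take $M$, $N$ and $f$ from Lemma~\ref{lem:duality}. By additivity, $f(y)=\sum_jf_j(y_j)$, where $y_j$ is the component of $y$ in $H_j$ and $f_j(y_j)=d(L_j,\s_j+y_j)$.

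\smallskip
\emph{Case 1: $M\cap H_j\neq0$ for some $j$.} Let $L_j=L(p,q)$, and let $m\geq2$ be the order of $M_j=M\cap H_j$. Let $N_j$ be the projection of $N$ to $H_j\cong\Z_p$. An element of $H_j$ is orthogonal to $N_j$ exactly when it is orthogonal to $N$. So $M_j$ is the orthogonal complement of $N_j$ in $H_j$, and $N_j$ has index $m$. That is,
$$M_j=(p/m)\Z_p\qquad\text{and}\qquad N_j=m\Z_p.$$
Since $M_j\subset N_j$, we have $p=m^2n$ for some $n$. Taking $x=mn\in M_j$ in \eqref{eq:invariant} gives $f_j(y+mn)=f_j(y)$ for all $y\in m\Z_p$. This is \eqref{eq:period}, so (2) holds by Proposition~\ref{prop:shrink}.

\smallskip
\emph{Case 2: $M\cap H_j=0$ for all $j$.} For $g\in H$, let $\chi_g$ be the character $y\mapsto\exp(2\pi\sqrt{-1}\,\lk(g,y))$ of $H$. Expanding each $f_j$ in characters of $H_j$, we get
$$f=\sum_j\sum_{g\in H_j}c_j(g)\,\chi_g,$$
where $c_j(g)\neq0$ for $g\neq0$ by Lemma~\ref{lem:fourier}(1). Note that $\chi_g$ and $\chi_{g'}$ agree on $N$ if and only if $g-g'\in M$. Also $\chi_g$ is trivial on $M$ if and only if $g\in M^\perp=N$.

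As $M\neq0$, we have $N\neq H$. Among the $H_j$ that are not contained in $N$, choose one of largest order, say $H_1$, and let $g$ generate it. Then $g\notin N$, so $\chi_g$ is nontrivial on $M$. But by \eqref{eq:invariant}, the expansion of $f|_N$ in characters of $N$ involves only characters that are trivial on $M$. So the term $c_1(g)\chi_g$ must be cancelled on $N$. Hence there are an index $j$ and an element $g'\in H_j$ with $g'\neq g$ and $g-g'\in M$. We have $j\neq1$ because $M\cap H_1=0$.

Since $g\notin N$ and $g-g'\in N$, we have $g'\notin N$, and therefore $|H_j|\leq|H_1|$. Both $H_1$ and $H_j$ inject into $H/M$, where $g$ and $g'$ have the same image, so $g$ and $g'$ have the same order. It follows that $|H_j|=|H_1|$ and that $g'$ generates $H_j$. Finally, \eqref{eq:invariant} gives $f(i(g-g'))=f(0)$ for every integer $i$. This says that
$$f_1(ig)+f_j(-ig')$$
is independent of $i$. By Lemma~\ref{lem:fourier}(2) we have $L_j\cong-L_1$, so (3) holds.
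\end{proof}

\end{document}
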